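# Arithmetic Equations in Expressive Description Logics

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the description logic $\mathcal{SROIQ}$, which underlies OWL 2 DL, remains decidable when its axioms can assert linear equations, and disjunctions of them, between the rational attributes of individuals connected by role paths. In the standard treatment of concrete domains, incrementation across roles already makes $\mathcal{ALC}$ with general concept inclusions undecidable. We prove that this undecidability disappears if equations are never negated. Our algorithm replaces blocking on repeated labels with the stabilization of a descending chain of sets of labels, and it handles nominals, inverse roles, number restrictions, and complex role inclusions together. Satisfiability is Ackermann-complete, and it is NP-complete in the size of the data. The result is maximal, since adding any semilinear predicate that is not a disjunction of systems of equations causes undecidability. The method also decides polynomial equations over the complex projective line, and it extends to two-variable logic with counting.

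## 1. Introduction

Description logics (DLs) are the formal basis of the Web Ontology Language, whose dialect OWL 2 DL corresponds to the logic $\mathcal{SROIQ}$ (Horrocks, Kutz, & Sattler, 2006). Reasoners for such logics usually construct a finite representation of a possibly infinite model. In the hypertableau calculus of Motik, Shearer, and Horrocks (2009), two devices keep this representation finite. *Blocking* stops the expansion of an individual whose labels have been seen before. A bound on the chains of *root individuals* controls the part of the model in which nominals, inverse roles, and number restrictions destroy the tree shape. Both devices rest on the fact that there are only finitely many labels.

This fact fails as soon as an ontology contains arithmetic. One may wish to say that the mass of an assembly is the sum of the masses of its two halves, or that each person's date of birth is the mother's date of birth plus her age at the time. Such statements relate the attributes of *different* individuals, and they can force infinitely many values.

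Concrete domains (Baader & Hanschke, 1991) can express these statements, but in the presence of general concept inclusions (GCIs) even very weak arithmetic makes $\mathcal{ALC}$ undecidable (Lutz, 2004; Baader & Rydval, 2020). The known decidable logics with GCIs therefore either allow comparisons but no addition, or confine each constraint to a single individual. The W3C note on linear equations for OWL 2 takes the second route (Parsia & Sattler, 2012).

In this paper, we show that one can keep both addition and role paths, provided that equations are only asserted and never negated. We define a logic $\mathcal{SROIQ}^{=}$ along these lines. Its equations can be combined by disjunction, can occur in cyclic axioms, and can follow inverse, transitive, and complex roles. Named individuals can additionally be subject to arbitrary linear inequalities. We prove that satisfiability is decidable, and that it is in NP once the terminology is fixed (Theorem 1). To our knowledge, no such decidability result was known even for $\mathcal{ALC}$.

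We then show that this result is tight. Satisfiability is Ackermann-complete (Theorem 2). A semilinear predicate can be added without losing decidability if and only if it is already a disjunction of systems of equations (Theorem 3). Finally, we extend decidability to polynomial equations over $\mathbb{C}\cup\{\infty\}$ (Theorem 4) and to two-variable logic with counting (Theorem 5).

## 2. Preliminaries

We assume familiarity with the standard semantics of DLs. A *role* is an atomic role or the inverse of one, and $\mathsf{inv}(R)$ is the inverse of $R$. An *RBox* $\mathcal R$ is a finite set of axioms $R_1\circ\dots\circ R_n\sqsubseteq R$ with $n\ge1$ and $\mathsf{Dis}(S_1,S_2)$. Each inclusion gives two rewrite rules, $R\to R_1\cdots R_n$ and $\mathsf{inv}(R)\to\mathsf{inv}(R_n)\cdots\mathsf{inv}(R_1)$. We write $L(R)$ for the set of words derivable from $R$, including $R$ itself.

A role $S$ is *simple* if all words in $L(S)$ have length one. Disjointness axioms may contain only simple roles. $\mathcal{SROIQ}$ imposes a regularity condition on RBoxes, of which we need only one consequence: a finite automaton for each $L(R)$ can be computed in exponential time (Horrocks et al., 2006; Kazakov, 2008).

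*Concepts* are built from atomic concepts and nominals $\{a\}$ using the Boolean connectives, $\exists R.C$, $\forall R.C$, $\exists S.\mathsf{Self}$, ${\ge}n\,S.C$, and ${\le}n\,S.C$, where $S$ is simple. A *literal concept* is an atomic concept or its negation. A *TBox* $\mathcal T$ is a finite set of GCIs $C\sqsubseteq D$. An *ABox* $\mathcal A$ is a nonempty finite set of assertions $B(a)$, $R(a,b)$, $a\approx b$, and $a\not\approx b$, with $B$ a literal concept. The remaining constructs of $\mathcal{SROIQ}$, including complex concept assertions, can be expressed using fresh names in the usual way.

We now add arithmetic. A *positive formula* is built from linear equations with rational coefficients using $\wedge$, $\vee$, and $\exists$. An *attribute* $f$ is interpreted as a function $f^I:\triangle^I\to\mathbb Q$. A *path* of length $\ell\ge0$ is an expression
$$p=R_1[C_1]\cdots R_\ell[C_\ell]\,f,$$
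where the $R_i$ are arbitrary roles and the $C_i$ are concepts; we omit $[\top]$. The set $p^I(x)$ contains the values $f^I(x_\ell)$ for all sequences $x=x_0,\dots,x_\ell$ with $\langle x_{i-1},x_i\rangle\in R_i^I$ and $x_i\in C_i^I$ for $1\le i\le\ell$.

**Definition 1** ($\mathcal{SROIQ}^{=}$). In a $\mathcal{SROIQ}^{=}$ knowledge base $\mathcal K=(\mathcal R,\mathcal T,\mathcal A)$, the TBox can also contain *equation axioms*
$$C\sqsubseteq\forall p_1,\dots,p_k.P\qquad\text{and}\qquad C\sqsubseteq\exists p_1,\dots,p_k.P .$$
Here $P\subseteq\mathbb Q^k$ is given by a quantifier-free positive formula in variables $v_1,\dots,v_k$, and the paths in an existential axiom have length at most one. The axioms say that, for each $x\in C^I$, every tuple (respectively, some tuple) of $p_1^I(x)\times\dots\times p_k^I(x)$ belongs to $P$. The ABox can also contain *numeric assertions*, which are Boolean combinations of rational linear inequalities in terms $f(a)$.

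We abbreviate universal axioms by writing paths in place of variables. For example, $A\sqsubseteq\langle Rf=f+1\rangle$ stands for $A\sqsubseteq\forall f,Rf.(v_2=v_1+1)$.

A subset of $\mathbb Q^k$ is *closed* if it is a finite union of affine subspaces. Since $\mathbb Q$ is infinite, an affine subspace contained in such a union is contained in one of its members. Hence a closed set $X$ has finitely many maximal affine subspaces, which we call its *components*. The *rank* of $X$ is $(n_k,\dots,n_0)$, where $n_j$ is the number of components of dimension $j$.

**Lemma 1.**

1. *A positive formula with $s$ occurrences of equations defines a closed set with at most $2^s$ components. This remains true after substituting values for some variables.*
2. *Let $P$ be defined by a quantifier-free positive formula with $\delta$ equations. If $V_1\times\dots\times V_k\subseteq P$, then the inclusion still holds after each $V_j$ with more than $\delta$ elements is replaced by $\mathbb Q$.*
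3. *If $X'\subsetneq X$ are closed, then the rank of $X'$ is lexicographically smaller than that of $X$.*

*Proof.* (1) Move the quantifiers to the front and pass to disjunctive normal form. There are at most $2^s$ disjuncts, and a projection of an affine subspace is affine.

(2) On a line parallel to an axis, each equation holds either everywhere or in at most one point. So a line of this kind with more than $\delta$ points in $P$ lies in $P$. Replace the sets $V_j$ one at a time.

(3) Let $j$ be the largest dimension in which the components of $X$ and $X'$ differ. A $j$-dimensional component $Y'$ of $X'$ lies in a component $Y$ of $X$. If $Y$ had larger dimension, it would be a component of $X'$, contradicting the maximality of $Y'$. Thus $Y'=Y$, so $X'$ has strictly fewer components of dimension $j$. □

Let $\mathsf F_0(n)=n+1$ and $\mathsf F_{k+1}(n)=\mathsf F_k^{\,n+1}(n)$, where the exponent denotes iteration. The class Ackermann contains the problems decidable in time $\mathsf F_{p(n)}(p(n))$ for some primitive recursive $p$ (Schmitz, 2016).

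## 3. Motivation and Algorithm Overview

In Section 3.1 we explain why blocking does not work in the presence of arithmetic, and in Section 3.2 we describe what replaces it. We discuss related work in Section 3.3.

### 3.1 Problems with Blocking

Consider the following knowledge base $\mathcal K_1$:
$$A\sqsubseteq\exists R.A,\qquad A\sqsubseteq\langle Rf=f+1\rangle,\qquad A(a),\qquad f(a)=0.$$
A tableau algorithm creates a chain of individuals with values $0,1,2,\dots$. If values are part of labels, no individual is ever blocked. If values are ignored, blocking is incorrect. For example, let $\mathcal K_2$ extend $\mathcal K_1$ with $A\sqsubseteq\langle f=0\vee\dots\vee f=9\rangle$. Then $\mathcal K_2$ is unsatisfiable, but the concept labels repeat long before the contradiction appears.

Nominals add a second problem. A neighbor that a nominal counts in an at-most restriction cannot be duplicated when a model is unraveled. The same holds for the counted neighbors of that neighbor, and so on. Tableau calculi turn such individuals into roots, and they bound the chains of roots by the number of labels (Horrocks & Sattler, 2007; Motik et al., 2009). With attribute values, this argument gives no bound.

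### 3.2 The Algorithm at a Glance

Instead of comparing two labels, we compare two *sets* of labels. Let $Z_i$ contain the labels from which the model construction can be continued for $i$ steps. If $Z_i=Z_{i+1}$, then the construction can be continued forever from every label in $Z_i$, even if no label ever repeats. For the instances of $A$ in $\mathcal K_1$, every $Z_i$ admits all values. In $\mathcal K_2$, the admitted values are $\{0,\dots,9\}$, then $\{0,\dots,8\}$, and eventually none.

Each $Z_i$ is defined by a positive formula, so the chain must stabilize by Lemma 1. Positivity is essential here. Adding $f\neq0$ as a constraint on $A$ to the TBox of $\mathcal K_1$ would give the sets $\mathbb Q\setminus\{0,-1,\dots,-i\}$, which never stabilize.

To handle nominals, we let the set of roots grow while the sets $Z_i$ shrink. In round $i$, an individual may be linked to the roots of level at most $i$. The operator that produces $Z_{i+1}$ from $Z_i$ thus changes in each round, but the chain still descends. At the first round in which nothing is removed, the finitely many roots obtained so far suffice for a model.

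### 3.3 Related Work

#### 3.3.1 Concrete Domains

Lutz (2004) proved $\mathcal{ALC}$ with GCIs undecidable over domains that provide zero, equality, and incrementation. Baader and Rydval (2020) showed that incrementation alone suffices, also over $\mathbb Q$. In these logics, a constraint can be negated or used on the left-hand side of a GCI.

Decidability with paths is known for $\omega$-admissible and related domains (Lutz & Miličić, 2007; Borgwardt, De Bortoli, & Koopmann, 2024; Demri & Gu, 2026) and for the ordered integers (Labai, Ortiz, & Šimkus, 2020). These domains offer comparisons but no addition, so they are incomparable with ours. Without paths, rich arithmetic is available (Haarslev, Möller, & Wessel, 2001; Alrabbaa et al., 2023). Motik and Horrocks (2008) integrated path-free datatypes into the hypertableau calculus.

#### 3.3.2 Program Analysis

Chain conditions on solution sets are a standard tool in program analysis (Karr, 1976; Müller-Olm & Seidl, 2004). The closest precedents for our termination argument come from this area. Li et al. (2015) decided termination of polynomial programs with equality guards and showed that inequalities or negated equations in guards cause undecidability. Benedikt, Duff, Sharad, and Worrell (2017) proved zeroness of polynomial automata Ackermann-complete, and we borrow their idea of obtaining the lower bound from reset counters.

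The computation of the sets $Z_i$ is a form of type elimination (Pratt, 1979), and we eliminate role inclusions with automata, following Demri and de Nivelle (2005). Our contribution is to make the chain argument work for models that are not trees and for constraints along paths of unbounded length, and to determine its limits.

## 4. The Satisfiability Checking Algorithm

The algorithm first translates a knowledge base into constraints on single elements and on pairs of neighbors (Section 4.1). It then searches for a finite part of a model that can be completed (Section 4.2).

### 4.1 Preprocessing

A formula is *admissible* if it is built using $\wedge$ and $\vee$ from concept literals, role literals, and linear equations in terms $f(x)$ and $f(y)$.

**Definition 2** (Normal System). A *normal system* $\Xi$ consists of finitely many statements of the following forms, where $\varphi$ and $\psi$ are admissible:

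- (N1) $\forall x:\varphi(x)$;
- (N2) $\forall x,y:R(x,y)\to\psi(x,y)$, for $R$ a role;
- (N3) the atomic role $F_j$ is functional and its domain is the atomic concept $E_j$, for $1\le j\le m$;
- (N4) the atomic concept $O_j$ has exactly one instance, for $1\le j\le r$.

**Lemma 2.** *From $\mathcal R$ and $\mathcal T$, one can compute in elementary time a normal system $\Xi$ and a set of assertions $\mathcal A_0$ with the following property. For each ABox $\mathcal A$ not containing the fresh symbols, $(\mathcal R,\mathcal T,\mathcal A)$ is satisfiable if and only if $\Xi\cup\mathcal A_0\cup\mathcal A$ is.*

*Proof.* We give each subconcept in $\mathcal T$ a fresh name equivalent to it. The TBox then consists of equation axioms in which all concepts are literal, and of axioms
$$\top\sqsubseteq B_1\sqcup\dots\sqcup B_k,\quad A\equiv\exists S.\mathsf{Self},\quad A\equiv\{a\},\quad B\sqsubseteq{\ge}n\,R.B',\quad B\sqsubseteq{\le}n\,S.B'.$$
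Here $R$ is simple unless $n=1$, and $B\sqsubseteq\forall R.B'$ is written as $B\sqsubseteq\forall R[\neg B']f.(0=1)$. We translate each axiom using fresh symbols. All roles $F_j$ below are subject to (N3).

- The first two forms are instances of (N1). For $A\equiv\{a\}$, we apply (N4) to $A$ and put $A(a)$ into $\mathcal A_0$.
- For $S$ simple and $S'\in L(S)$, we add $S'(x,y)\to S(x,y)$. For $\mathsf{Dis}(S_1,S_2)$, we add $S_1(x,y)\to\neg S_2(x,y)$.
- For $B\sqsubseteq{\ge}n\,R.B'$ and $1\le j\le n$, we add $B(x)\to E_j(x)$ and $F_j(x,y)\to R(x,y)\wedge B'(y)\wedge\bigwedge_{i\ne j}\neg F_i(x,y)$, with $i$ ranging over $1,\dots,n$.
- For $B\sqsubseteq{\le}n\,S.B'$, we add $S(x,y)\to\neg B(x)\vee\neg B'(y)\vee F_1(x,y)\vee\dots\vee F_n(x,y)$.
- For $B\sqsubseteq\exists p_1,\dots,p_k.P$, we add $B(x)\to P(g_1(x),\dots,g_k(x))$ with fresh attributes $g_j$. If $p_j=f$, we add $B(x)\to g_j(x)=f(x)$. If $p_j=R[B']f$, we add $B(x)\to E_j(x)$ and $F_j(x,y)\to R(x,y)\wedge B'(y)\wedge g_j(x)=f(y)$.

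It remains to translate $B\sqsubseteq\forall p_1,\dots,p_k.P$. Let $\delta$ be the number of equations in $P$. For $p_j=R_1[B_1]\cdots R_\ell[B_\ell]f_j$, take an automaton without $\varepsilon$-transitions for the language $L(R_1)\,B_1?\cdots L(R_\ell)\,B_\ell?$, where the letter $B_i?$ tests the current element. Let $q_j$ be its initial state, and keep the state sets of the $k$ automata disjoint.

For each state $q$, we introduce concepts $T_q,T_{q,1},\dots,T_{q,\delta}$ and attributes $h_{q,1},\dots,h_{q,\delta}$. They represent the set
$$\Sigma_q(x)=\begin{cases}\mathbb Q&\text{if }T_q(x),\\ \{h_{q,i}(x)\mid T_{q,i}(x)\}&\text{otherwise.}\end{cases}$$
We add the following conditions:
$$\begin{array}{ll}
f_j(x)\in\Sigma_q(x)&\text{for each final state $q$ of automaton $j$},\\
R(x,y)\to\Sigma_{q'}(y)\subseteq\Sigma_q(x)&\text{for each transition }(q,R,q'),\\
B'(x)\to\Sigma_{q'}(x)\subseteq\Sigma_q(x)&\text{for each transition }(q,B'?,q'),\\
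B(x)\to\Sigma_{q_1}(x)\times\dots\times\Sigma_{q_k}(x)\subseteq P.&
\end{array}\tag{1}$$
These conditions are admissible after a case distinction on the concepts $T_q$ and $T_{q,i}$. Indeed, membership in a finite list is a disjunction of equations, and $\mathbb Q$ is contained in no finite list. In the last condition, Lemma 1(2) allows us to replace each factor $\mathbb Q$ by $\{0,\dots,\delta\}$.

($\Rightarrow$) Given a model of the knowledge base, interpret the roles $F_j$ and the attributes $g_j$ by choosing witnesses and enumerating counted neighbors. Let $V_q(x)$ be the set of values $f_j(y)$ such that $y$ is reachable from $x$ by a word accepted from $q$. Set $\Sigma_q(x)=V_q(x)$ if this set has at most $\delta$ elements, and $\Sigma_q(x)=\mathbb Q$ otherwise. This replacement is monotone, so the first three conditions of (1) hold. Since the RBox is satisfied, $V_{q_j}(x)$ is the value set of $p_j$ at $x$. The last condition thus follows from Lemma 1(2).

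($\Leftarrow$) Given a model $I$ of $\Xi\cup\mathcal A_0\cup\mathcal A$, obtain $I^+$ by interpreting each role $R$ as $\bigcup_{w\in L(R)}w^I$. Then $I^+$ satisfies the role inclusions. Simple roles are unchanged and other roles can only grow, so $I^+$ satisfies all assertions and axioms except possibly the universal equation axioms. For those, induction on accepting runs using (1) gives $p_j^{I^+}(x)\subseteq\Sigma_{q_j}(x)$, and the last condition of (1) applies. □

### 4.2 Blocking by Sets of Labels

Fix a normal system $\Xi$ and an ABox $\mathcal A$. We can assume that all concepts, roles, and attributes of $\mathcal A$ occur in $\Xi$. Let $d$ be the number of atomic concepts, atomic roles, and attributes in $\Xi$.

**Definition 3** (Labels and Links). The *label* $\lambda(x)\in\mathbb Q^d$ of an element $x$ of an interpretation lists the values $f(x)$ and the truth values, $0$ or $1$, of the atoms $A(x)$ and $R(x,x)$. Let $U$ be the set of all labels that satisfy (N1), satisfy (N2) for $y=x$, and satisfy $F_j(x,x)\to E_j(x)$ for each $j$. For $u\in U$, let
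$$\mathsf{need}(u)=\{j\mid u\text{ makes }E_j(x)\text{ true and }F_j(x,x)\text{ false}\}.$$

A *link* is a set $\tau$ of roles. Let $\tau^-=\{\mathsf{inv}(R)\mid R\in\tau\}$ and $\mathsf{out}(\tau)=\{j\mid F_j\in\tau\}$. For distinct elements $x$ and $y$, the link $\tau(x,y)$ contains the roles that hold from $x$ to $y$. Let $W_\tau\subseteq U\times U$ contain the pairs $(u,w)$ such that two elements with labels $u$ and $w$ and link $\tau$ satisfy (N2) in both directions.

The sets $U$ and $W_\tau$ are defined by positive formulas, and $W_\emptyset=U\times U$. For an element $x$, let
$$\mathsf{open}(x)=\mathsf{need}(\lambda(x))\setminus\bigcup_{y\ne x}\mathsf{out}(\tau(x,y)).$$
An interpretation is a model of $\Xi$ exactly when the following conditions hold.

- (M1) $\lambda(x)\in U$ for all $x$, and $(\lambda(x),\lambda(y))\in W_{\tau(x,y)}$ for all $x\ne y$.
- (M2) Each $O_j$ has exactly one instance.
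- (M3) For each $x$, the sets $\mathsf{out}(\tau(x,y))$ with $y\ne x$ are pairwise disjoint subsets of $\mathsf{need}(\lambda(x))$.
- (M4) $\mathsf{open}(x)=\emptyset$ for all $x$.

**Definition 4** (Roots and Elimination). Consider an interpretation satisfying (M1)–(M3). Below, $\alpha$ and $\beta$ range over the subsets of $\{1,\dots,m\}$.

**Roots.** The set $\Gamma_0$ contains the instances of the concepts $O_j$. The set $\Gamma_{i+1}$ contains the elements of $\Gamma_i$ and all their $F_j$-successors. Thus $|\Gamma_i|\le r(m+1)^i$.

**Extension.** Let $Z=(Z(\alpha))_\alpha$ be a family of sets of labels, and let $\Gamma$ be a set of elements. A label $u\in U$ belongs to $\mathsf{Ext}(\beta,Z,\Gamma)$ if there are links $\tau_1,\dots,\tau_k$, with $k\ge0$, such that the sets $\mathsf{out}(\tau_j)$ are nonempty and partition $\beta$, and each $\tau_j$ is *served* in one of two ways:

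- *by a child*, that is, a label $w\in Z(\mathsf{out}(\tau_j^-))$ with $(u,w)\in W_{\tau_j}$; or
- *by a root*, that is, an element $c\in\Gamma$ with $(u,\lambda(c))\in W_{\tau_j}$. This requires $\mathsf{out}(\tau_j^-)=\emptyset$, and no root may serve two of the links.

**Elimination.** The families $Z_i$ are defined by
$$\begin{aligned}
Z_0(\alpha)&=\{u\in U\mid\alpha\subseteq\mathsf{need}(u)\text{ and $u$ makes every $O_j(x)$ false}\},\\
Z_{i+1}(\alpha)&=\{u\in Z_i(\alpha)\mid u\in\mathsf{Ext}(\mathsf{need}(u)\setminus\alpha,\,Z_i,\,\Gamma_i)\}.
\end{aligned}$$

Intuitively, $\alpha$ lists the functional roles by which an element already points to its parent.

**Definition 5** (Premodel). An *$N$-premodel* is an interpretation that satisfies $\mathcal A$, (M1)–(M3), and the following conditions.

- (P1) $\mathsf{open}(x)=\emptyset$ for each $x\in\Gamma_N$.
- (P2) $\lambda(x)\in\mathsf{Ext}(\mathsf{open}(x),Z_N,\emptyset)$ for each $x$.
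- (P3) Each element belongs to $\Gamma_{N+1}$ or interprets an individual of $\mathcal A$.

It is *blocked* if $Z_i=Z_{i+1}$ for some $i\le N$.

**Lemma 3** (Soundness). *If $\Xi\cup\mathcal A$ is satisfiable, then an $N$-premodel exists for each $N$.*

*Proof.* Let $I$ be a model, and compute $\Gamma_i$ and $Z_i$ in $I$. We prove the following property by induction on $i$:
$$\text{if }y\notin\Gamma_i\text{ and }x\ne y,\text{ then }\lambda(y)\in Z_i(\mathsf{out}(\tau(y,x))).\tag{$*$}$$
The case $i=0$ is immediate. Now let $y\notin\Gamma_{i+1}$ and $\alpha=\mathsf{out}(\tau(y,x))$. By the induction hypothesis, $\lambda(y)\in Z_i(\alpha)$. Let $y_1,\dots,y_k$ be the elements other than $x$ and $y$ for which $\tau_j=\tau(y,y_j)$ has $\mathsf{out}(\tau_j)\neq\emptyset$. By (M3) and (M4), these sets partition $\mathsf{need}(\lambda(y))\setminus\alpha$.

- If $y_j\notin\Gamma_i$, then $\lambda(y_j)\in Z_i(\mathsf{out}(\tau_j^-))$ by the induction hypothesis. So $\tau_j$ is served by the child $\lambda(y_j)$.
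- If $y_j\in\Gamma_i$, then $\mathsf{out}(\tau_j^-)=\emptyset$, since otherwise $y\in\Gamma_{i+1}$. So $\tau_j$ is served by the root $y_j$.

Hence $\lambda(y)\in Z_{i+1}(\alpha)$, which proves ($*$).

Let $M$ be the restriction of $I$ to $\Gamma_{N+1}$ and the elements named in $\mathcal A$. It satisfies $\mathcal A$, (M1)–(M3), and (P3), and it has the same $\Gamma_i$ and $Z_i$ as $I$ for $i\le N+1$. All $F_j$-successors of elements of $\Gamma_N$ are retained, so (P1) holds. In $M$, the set $\mathsf{open}(x)$ is partitioned by the nonempty sets $\mathsf{out}(\tau(x,y))$ for the removed elements $y$. These elements are outside $\Gamma_N$, so ($*$) gives (P2). □

**Lemma 4** (Completeness). *Each blocked $N$-premodel $M$ can be extended to a model of $\Xi\cup\mathcal A$.*

*Proof.* Choose $i\le N$ with $Z_i=Z_{i+1}$. We attach trees of fresh elements to $M$, maintaining the invariant that a fresh element $y$ with parent $x$ satisfies $\lambda(y)\in Z_i(\mathsf{out}(\tau(y,x)))$.

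For each $x$ in $M$, condition (P2) and $Z_N\subseteq Z_i$ give links $\tau_j$ witnessing $\lambda(x)\in\mathsf{Ext}(\mathsf{open}(x),Z_i,\emptyset)$. Each is served by a child $w_j$. We add a fresh element $y_j$ with parent $x$, label $w_j$, and $\tau(x,y_j)=\tau_j$.

Next, consider a fresh element $y$ with parent $x$, and let $\alpha=\mathsf{out}(\tau(y,x))$. The invariant and $Z_i=Z_{i+1}$ give links witnessing
$$\lambda(y)\in\mathsf{Ext}(\mathsf{need}(\lambda(y))\setminus\alpha,Z_i,\Gamma_i).$$
For a link served by a child, we add a fresh element as before. For a link $\tau_j$ served by a root $c$, we set $\tau(y,c)=\tau_j$. We process every fresh element in this way. Reverse pairs receive the inverse links, and all remaining pairs involving a fresh element receive the empty link.

No pair receives two links. The roots used by $y$ are distinct, and none of them is the parent of $y$, because elements of $\Gamma_i\subseteq\Gamma_N$ have no children by (P1).

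Condition (M1) holds by the choice of labels and because $W_\emptyset=U\times U$. Condition (M2) holds because labels in $Z_i\subseteq Z_0$ make every $O_j$ false. For a fresh element $y$, the set $\alpha$ and the chosen sets $\mathsf{out}(\tau_j)$ are disjoint and have union $\mathsf{need}(\lambda(y))$. For $x$ in $M$, the links to its children supply exactly $\mathsf{open}(x)$, and serving a link as a root gives $x$ no new $F_j$-successor. Thus (M3) and (M4) hold. Finally, nothing inside $M$ has changed, so $\mathcal A$ is satisfied. □

**Lemma 5** (Termination). *There is a fixed elementary function $e$ such that, for $N^*=\mathsf F_{d+3}(e(|\Xi|))$, each $N^*$-premodel is blocked.*

*Proof.* Each $Z_i(\alpha)$ is defined by a positive formula whose parameters are the labels of roots. To define $Z_{i+1}(\alpha)$, we take a disjunction over the value of $\mathsf{need}(u)$, the links $\tau_j$, and the choice of a root or a child for each link. Each disjunct contains at most $m+1$ formulas for $Z_i$, and the labels of children are existentially quantified.

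One round thus multiplies the formula size by at most $(|\Gamma_i|+1)^m$ times an elementary function of $|\Xi|$. So the size is elementary in $|\Xi|+i$. Let $\rho_i\in\mathbb N^{d+1}$ be the sum over $\alpha$ of the ranks of the sets $Z_i(\alpha)$. By Lemma 1(1), the entries of $\rho_i$ are at most $e(|\Xi|+i)$, where $e$ is a tower of exponentials of fixed height. Since $e(t+1)\le2^{e(t)}\le\mathsf F_2(e(t))$, they are at most $\mathsf F_2^{\,i}(e(|\Xi|))$. By Lemma 1(3), $\rho_{i+1}$ is lexicographically smaller than $\rho_i$ whenever $Z_{i+1}\ne Z_i$.

We finish with a standard bound (cf. Figueira et al., 2011). If $\sigma_0>\dots>\sigma_{\ell-1}$ decrease lexicographically in $\mathbb N^k$ and the entries of $\sigma_i$ are at most $\mathsf F_2^{\,i}(n)$, then
$$\mathsf F_2^{\,\ell}(n)\le\mathsf F_{k+2}(n).$$
For $k=0$, this holds because $\ell\le1$. For $k>0$, the first coordinate splits the sequence into at most $n+1$ blocks on which it is constant. By induction, a block of length $\ell'$ starting at position $i$ satisfies $\mathsf F_2^{\,i+\ell'}(n)\le\mathsf F_{k+1}(\mathsf F_2^{\,i}(n))$. Composing these inequalities gives the bound.

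With $k=d+1$ and $n=e(|\Xi|)$, we obtain $\ell\le\mathsf F_2^{\,\ell}(n)\le N^*$. Hence the $N^*+1$ families $Z_0,\dots,Z_{N^*}$ cannot strictly decrease. □

We now obtain our main result.

**Theorem 1.** *Satisfiability of $\mathcal{SROIQ}^{=}$ knowledge bases is decidable and belongs to the class Ackermann. For each fixed RBox and TBox, satisfiability of ABoxes over their signature is in NP.*

*Proof.* By Lemmas 2–5, a knowledge base $\mathcal K$ is satisfiable if and only if its translation has an $N^*$-premodel. Such a premodel has at most $r(m+1)^{N^*+1}$ unnamed elements. We guess all of it except the attribute values, which determines the sets $\Gamma_i$ and $\mathsf{open}(x)$. The conditions that involve values are (M1), (P2), and the numeric assertions. Using the formulas from the proof of Lemma 5, we write them as an existential sentence of linear rational arithmetic. Such sentences can be decided in NP.

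The whole search takes time elementary in $N^*+|\mathcal K|$, which gives the first claim. The number $N^*$ does not depend on the ABox. For a fixed RBox and TBox, the guess and the sentence therefore have polynomial size, which gives the second claim. □

The algorithm need not always reach depth $N^*$. For $N=0,1,\dots$, it can reject if no $N$-premodel exists and accept if a blocked one exists. Both tests reduce to the first-order theory of $(\mathbb Q,+,<,1)$.

Although the TBox cannot contain inequalities, one can ask about them.

**Corollary 1.** *It is decidable whether a $\mathcal{SROIQ}^{=}$ knowledge base entails a GCI, a numeric assertion, or an axiom $C\sqsubseteq\forall p_1,\dots,p_k.Q$ where $Q$ is any Boolean combination of linear inequalities.*

*Proof.* A violation can be described by assertions, using fresh individuals for the violating element and for the elements on the paths. □

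## 5. Discussion

In this section we show that the complexity bound and the restrictions in Definition 1 cannot be avoided. We then present two extensions of Theorem 1.

### 5.1 The Lower Bound

A *reset machine* has finitely many states and counters. Each transition $t=(q,\mathit{op},q')$ increments a counter, decrements a counter that is positive, or resets a counter to zero. Deciding whether a state $q_f$ is reachable from a state $q_0$ with all counters zero is Ackermann-hard (Schnoebelen, 2010; Schmitz, 2016).

**Theorem 2.** *Satisfiability in $\mathcal{SROIQ}^{=}$ is Ackermann-complete, and it is NP-complete in data complexity. Both lower bounds hold for $\mathcal{ALC}$ with equation axioms and numeric assertions.*

*Proof.* Given a reset machine, we use an attribute $f_j$ for each counter, a concept $A_q$ for each state, and a role $R_t$ for each transition. For all $t$ and $j$, we add $\top\sqsubseteq\langle R_tf_j=\theta\rangle$, where $\theta$ is $f_j+1$, $f_j-1$, $0$, or $f_j$, according to the effect of $t$ on counter $j$. If $t=(q,\mathit{op},q')$ decrements counter $j$, we add
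$$A_q\sqsubseteq\mathit{Zero}_j\sqcup\exists R_t.A_{q'}\qquad\text{and}\qquad\mathit{Zero}_j\sqsubseteq\langle f_j=0\rangle.$$
For every other transition, we add $A_q\sqsubseteq\exists R_t.A_{q'}$. Finally, we add $A_{q_f}\sqsubseteq\bot$, $A_{q_0}(a)$, and $f_j(a)=0$ for each $j$.

By induction on runs, each model contains an element for each reachable configuration. Conversely, if $q_f$ is unreachable, then the reachable configurations form a model. Thus the knowledge base is satisfiable exactly when $q_f$ is unreachable, and the class Ackermann is closed under complement. For data complexity, numeric assertions alone encode propositional satisfiability. □

### 5.2 The Boundary of Decidability

A subset of $\mathbb Q^k$ is *semilinear* if it is defined by a Boolean combination of rational linear inequalities.

**Theorem 3.** *Let $Q$ be semilinear. The extension of $\mathcal{SROIQ}^{=}$ in which equation axioms can also use $Q$ in place of $P$ is decidable if and only if $Q$ is closed. Moreover, each of the following changes to $\mathcal{SROIQ}^{=}$ makes satisfiability undecidable:*

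- *(a) allowing the predicate $v_1v_2=1$;*
- *(b) interpreting attributes over $\mathbb Z$;*
- *(c) allowing paths of length three in existential axioms;*
- *(d) admitting only finite models.*

*Proof.* If $Q$ is closed, Theorem 1 applies. For the other claims, we reduce the halting problem for deterministic two-counter machines started with zero counters (Minsky, 1967).

We represent a number $n$ by $b^n$, where $b\ne1$ is a positive rational chosen below. The attributes $f_1$ and $f_2$ hold the counters, and $f_0$ holds the number of steps. As in Theorem 2, equations along $R_t$ perform the updates, which now multiply by $b$, $1/b$, or $1$. The ABox contains $A_{q_0}(a)$ and $f_j(a)=1$ for $0\le j\le2$. An increment gives $A_q\sqsubseteq\exists R_t.A_{q'}$. An instruction that tests counter $j$ for zero and otherwise decrements it gives
$$A_q\sqsubseteq(\mathit{Zero}_j\sqcap\exists R_t.A_{q'})\sqcup(\mathit{Pos}_j\sqcap\exists R_{t'}.A_{q''}),\qquad\mathit{Zero}_j\sqsubseteq\langle f_j=1\rangle.$$
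Except in case (d), we also add $A_{\mathrm{halt}}\sqsubseteq\bot$.

In each case, we give axioms for $\mathit{Pos}_j$ that exclude $f_j=1$ along the run and that can be satisfied whenever counter $j$ is positive. Every model then contains a path from $a$ that follows the run, and the run yields a model unless it reaches a forbidden halting state.

(*$Q$ not closed*) Write $Q$ as a finite union of nonempty cells, each defined by equations and strict inequalities. If $Q$ contained the subspace defined by the equations of each cell, it would be closed. So for some cell, this subspace contains a point $u\notin Q$. Let $w$ be a point of that cell. For a sufficiently small $b\in(0,1)$, the point $w+s(u-w)$ lies in the cell whenever $0<s\le b$, whereas for $s=1$ it equals $u$. We require, by equations, that fresh attributes $(g_1,\dots,g_k)$ equal $w+f_j(u-w)$ on $\mathit{Pos}_j$, and we add $\mathit{Pos}_j\sqsubseteq\forall g_1,\dots,g_k.Q$.

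In the remaining cases, let $b=2$.

(a) On $\mathit{Pos}_j$, require $g=f_j-1$ and $gg'=1$, with $g$ and $g'$ fresh for each $j$.

(b) On $\mathit{Pos}_j$, require $f_j=2g$, with $g$ fresh for each $j$.

(c) Add $R_t\sqsubseteq R$ for all $t$, make $R^-$ and a fresh role $H$ functional, and assert that $a$ has no $R$-predecessor. Then add
$$\begin{aligned}
\exists H.\top&\sqsubseteq\mathit{Here}\sqcup\mathit{Back},&\mathit{Here}&\sqsubseteq\langle g=2\cdot Hf_0\rangle,\\
\mathit{Back}&\sqsubseteq\exists g,\,HR^-H^-g.(v_1=v_2),&\mathit{Pos}_j&\sqsubseteq\exists f_j,\,H^-g.(v_1=v_2).
\end{aligned}$$
By induction on $n$, each $H$-predecessor of the element reached after $n$ steps has $g\in\{2,4,\dots,2^{n+1}\}$. This excludes $f_j=1$. Conversely, we can give that element one $H$-predecessor for each of these values. This suffices because the counters are at most $n$ after $n$ steps.

(d) Add $\mathit{Pos}_j\sqsubseteq\exists S_j.(\mathit{Zero}_j\sqcup\mathit{Pos}_j)$ and $\top\sqsubseteq\langle f_j=2\cdot S_jf_j\rangle$. From the value $2^n$ with $n\ge1$, a finite chain leads to $\mathit{Zero}_j$. From the value $1$, one obtains infinitely many distinct values. Since $f_0$ doubles at each step of the run, a finite model exists exactly when the machine halts. □

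In particular, a single predicate such as $v\ne0$ or $v\ge0$ destroys decidability. The same holds for equations on the left-hand side of GCIs, since they express $v\ne0$.

### 5.3 Polynomial Equations

Case (a) of Theorem 3 works because the projection of the hyperbola $v_1v_2=1$ is not closed. This problem disappears over the complex projective line $\mathbb P=\mathbb C\cup\{\infty\}$.

We interpret a polynomial equation with rational coefficients over $\mathbb P$ by homogenizing it separately in each variable. On finite values, it has its usual meaning. Furthermore, an equation $v=p(v_1,\dots,v_k)$ forces $v$ to be finite whenever all $v_i$ are. Thus, polynomial recurrences that start from finite values are represented exactly. Numeric assertions are now Boolean combinations of polynomial equations.

**Theorem 4.** *With attributes ranging over $\mathbb P$ and polynomial equations in place of linear ones, satisfiability in $\mathcal{SROIQ}^{=}$ is Ackermann-complete.*

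*Proof.* Equations $v=v'$ and $v=c$ keep their meaning over $\mathbb P$. Apart from that, the upper bound in Section 4 uses only Lemma 1, for which any elementary bound in part (1) suffices, and an elementary decision procedure for existential sentences. The latter follows from quantifier elimination over $\mathbb C$ (Heintz, 1983).

We verify Lemma 1 for Zariski closed subsets of $\mathbb P^k$ and their irreducible components.

1. Each disjunct of the normal form defines a closed subset of some $\mathbb P^n$. In each of the $2^n$ standard affine charts, Bézout's inequality bounds the number of its components by the product of the degrees of the nonconstant equations (Heintz, 1983). Since $\mathbb P$ is projective, the projection of an irreducible closed set is closed and irreducible. This gives an elementary bound that is independent of the substituted values.
2. On a line parallel to an axis, an equation holds either everywhere or in at most as many points as its degree. We therefore take $\delta$ to be the sum of the degrees.
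3. The proof is unchanged, since an irreducible set contained in a finite union of closed sets lies in one of them, and nested irreducible closed sets of equal dimension coincide.

The reduction from Theorem 2 still applies, since its updates preserve finiteness. □

### 5.4 Two-Variable Logic with Counting

In a normal system, only elements connected by a role constrain each other. For decidability, this restriction can be dropped. Consider sentences of two-variable logic with counting, in negation normal form, that can contain linear equations in terms $f(x)$ and $f(y)$ over $\mathbb Q$. We call such a sentence *equation-positive* if no equation is negated or occurs in the scope of an at-most quantifier.

**Theorem 5.** *Satisfiability of equation-positive sentences is decidable.*

*Proof.* Suppose that a sentence has a model with values in some $\mathbb Q$-vector space with a designated nonzero element $1$. A linear map onto $\mathbb Q$ that fixes $1$ preserves all equations, and hence it preserves the sentence. Such vector spaces are recursively axiomatizable in first-order logic, so unsatisfiability is recursively enumerable. We show that satisfiability is recursively enumerable too.

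By naming subformulas and translating counting quantifiers as in Lemma 2, we obtain a normal system together with one sentence $\forall x,y:\chi(x,y)$, where $\chi$ is admissible. We include $\chi$ in the definitions of $U$ and of all $W_\tau$. A link $\tau$ is *silent* if $\mathsf{out}(\tau)=\mathsf{out}(\tau^-)=\emptyset$. Let $W$ be the union of the sets $W_\tau$ for silent $\tau$.

For $k\ge0$ and a closed set $X\subseteq U$ with $X\times X\subseteq W$, we define a normal system $\Xi_{k,X}$ by the following changes:

- Add $k$ singleton concepts and, for each, a role that connects every element to its instance.
- Require that all other elements have their original label in $X$.
- Require $\chi$ only for $x=y$ and for pairs connected by some role.

A model of $\Xi_{k,X}$ yields a model of the sentence, since each unconnected pair has labels in $X\times X$ and can be given a suitable silent link. The systems $\Xi_{k,X}$ can be enumerated, and each can be tested by Section 4.2. It remains to show that every model $I$ of the sentence expands to a model of one of them.

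By Lemma 1(3), descending chains of closed sets are finite. So arbitrary intersections of closed sets are closed, and we can choose a finite set $K$ for which the least closed set $X$ containing $\lambda(\triangle^I\setminus K)$ is minimal. Minimality has the following consequence ($**$): if $Y$ is a component of $X$ and $Y'$ is a closed set not containing $Y$, then infinitely many elements have labels in $Y\setminus Y'$.

Assume that $Y_1\times Y_2\not\subseteq W$ for components $Y_1$ and $Y_2$ of $X$. The set $\{u\mid\{u\}\times Y_2\subseteq W\}$ is closed and does not contain $Y_1$. By ($**$), there are distinct elements $x_0,\dots,x_m$ with labels outside this set. None of the closed sets $\{w\mid(\lambda(x_i),w)\in W\}$ contains $Y_2$, so neither does their union. By ($**$) again, some element $y$ has its label outside this union and differs from all $x_i$ and all their $F_j$-successors.

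No link $\tau(x_i,y)$ is then silent, so each of the $m+1$ elements $x_i$ is an $F_j$-successor of $y$ for some $j$. This contradicts the functionality of $F_1,\dots,F_m$. Hence $X\times X\subseteq W$, and $I$ expands to a model of $\Xi_{|K|,X}$. □

## 6. Conclusion

We have shown that $\mathcal{SROIQ}$ can be combined with linear equations along role paths without losing decidability or increasing data complexity. Blocking does not require finitely many labels: it is enough that the definable sets of labels have no infinite descending chains. Once linear equations are present, their positive combinations are exactly the semilinear predicates that preserve decidability.

Two limitations remain. Equations can be used to derive and check values, but by Theorem 3 they cannot in general serve as conditions for membership in a concept. Furthermore, we have not implemented the algorithm. Its worst case is unavoidable by Theorem 2, so its practical value depends on how quickly the sets $Z_i$ stabilize on real ontologies.
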